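\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sa}{\mathcal S}
\newcommand{\Si}{\mathcal S^{\rm int}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Optimal bounds in the rectilinearization of subanalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Hironaka's rectilinearization theorem holds in dimension $n$ with $n$ sequences of $n-1$ local blow ups, each ending in a disjoint union of copies of $\RR^n$. Neither number can be lowered, even if blow ups are replaced by arbitrary proper, generically injective analytic maps.
\end{abstract}

\maketitle

In this paper we bound the number of local blow ups and the overlap of the charts in Hironaka's rectilinearization theorem \cite{H} in terms of the dimension alone, and we prove that the bounds are optimal. Spaces and manifolds are real analytic, Hausdorff and second countable.

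\begin{Definition}\label{DefLength}
A morphism $\pi:V\to X$ to a manifold has length $\le k$ if it has a factorization
\begin{equation}\label{tower}
V=U_k\subset X_k\to U_{k-1}\subset X_{k-1}\to\cdots\to U_0\subset X_0=X
\end{equation}
in which $U_j$ is open in $X_j$, not necessarily connected, and $X_j\to U_{j-1}$ is the blow up of a coherent ideal. We call $\pi$ regular if, over each connected component of $U_{j-1}$, this blow up is also a finite product of blow ups of nowhere dense closed submanifolds.

A finite family of morphisms $\pi_\alpha:V_\alpha\to X$ covers a point $p\in X$ if there are compact sets $K_\alpha\subset V_\alpha$ such that $\bigcup\pi_\alpha(K_\alpha)$ is a neighborhood of $p$.
\end{Definition}

Thus the length counts local blow ups with arbitrary centers. A regular morphism has a smooth source and is an open embedding on a dense open subset.

A quadrant of $\RR^n$ is one of the $3^n$ sets obtained by prescribing the sign ($+$, $-$ or $0$) of every coordinate. Let $A$ be a subanalytic subset of an $n$-dimensional manifold $X$. Hironaka's theorem (Theorem 7.1 \cite{H}), which Cutkosky \cite{C2} derives from local monomialization \cite{C1}, says that each point of $X$ is covered by finitely many finite sequences of local blow ups $\RR^n\to X$ under which $A$ pulls back to a union of quadrants. It limits neither their length nor their overlap. Our main result is the following, in which $\partial A$ is the topological boundary of $A$.

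\begin{Theorem}[Rectilinearization]\label{Main}
Let $A$ be a subanalytic subset of a manifold $X$ of dimension $n\ge2$ and let $p\in X$. Let $d$ be an integer with $1\le d\le n-1$ and $\dim\partial A\le d$; the value $d=n-1$ is always allowed. Then there exist $n$ regular morphisms $\pi_i:V_i\to X$ of length $\le d$ such that:
\begin{enumerate}
\item[1)] Each $V_i$ is a finite disjoint union of copies of $\RR^n$,
\item[2)] The family $\pi_1,\ldots,\pi_n$ covers $p$,
\item[3)] In each of these copies of $\RR^n$, the preimage of $A$ is a union of quadrants.
\end{enumerate}
\end{Theorem}

With $n+1$ morphisms of length $\le d$, and countably many copies of $\RR^n$, we can cover all of $X$, compact or not (Theorem \ref{TheoremR}). Length $d-1$ suffices to make $A$ semianalytic (Theorem \ref{TheoremS}). For $d=1$ this is the theorem of \L ojasiewicz \cite{L} that subanalytic curves and subanalytic subsets of the plane are semianalytic. We also show that every covering of a point by regular morphisms is dominated by one of length $\le n-1$ (Theorem \ref{TheoremD}).

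The lower bounds hold for a much larger class of maps. Say that $\pi$ has \emph{weak length} $\le k$ if it has a factorization (\ref{tower}) in which the $X_j\to U_{j-1}$ are any proper morphisms of real analytic spaces such that almost every point of $X$ has at most one preimage in each $X_j$. Length $\le k$ implies weak length $\le k$ (Section \ref{SecPre}).

\begin{Theorem}\label{SharpLength}
For $1\le d\le n-1$ there is a compact subanalytic set $A\subset\RR^n$ of dimension $d$ with the following property. Let $\pi_\alpha:V_\alpha\to\RR^n$ be a finite family of morphisms of $n$-dimensional manifolds, of weak length $\le k$, which covers $0$.
\begin{enumerate}
\item[1)] If every $\pi_\alpha^{-1}(A)$ is locally a union of quadrants in suitable coordinates, then $k\ge d$.
\item[2)] If every $\pi_\alpha^{-1}(A)$ is semianalytic, then $k\ge d-1$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{SharpNumber}
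For $n\ge2$ there is a finite union of hyperplanes $A\subset\RR^n$ with the following property. If $N$ analytic maps $V_i\to\RR^n$, each an open embedding on a dense open subset, satisfy 1), 2) and 3) of Theorem \ref{Main} at $p=0$, then $N\ge n$.
\end{Theorem}

Other proofs of rectilinearization are due to Denef and van den Dries \cite{DD}, Bierstone and Milman \cite{BM1} and Parusi\'nski \cite{Pa1}. Quasianalytic versions are due to Rolin and Servi \cite{RS} and to Belotto da Silva and Bierstone \cite{BB}. As far as we know, none of these bounds the length by the dimension. Bierstone and Parusi\'nski \cite{BP} smooth a subanalytic set globally by a proper map, which is generically finite but not generically injective.

Our upper bound rests on the preparation theorem of Parusi\'nski \cite{Pa2} and Lion and Rolin \cite{LR}, which describes a subanalytic function by one layer of quotients and radicals for each variable. We show that each layer after the first costs one local blow up. To bound the overlap we combine a partition into cells, as in \cite{BP}, with the shifted grids of classical dimension theory.

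It was known for related problems that one step does not suffice: see \cite{BP} for making fibers equidimensional, \cite{BB} for monomialization, and Example 1.6 of Kurdyka and Parusi\'nski \cite{KP} for arc-analytic functions. The set in Theorem \ref{SharpLength} is an iteration of Osgood's example. From \cite{BP} we take the idea of placing in an exceptional divisor a curve whose analytic continuation is not subanalytic. Lemma \ref{Continue} is a variant of the theorem of \cite{KP} that the non-analyticity locus of an arc-analytic function is arc-symmetric. Theorem \ref{SharpNumber} is an analogue of Lebesgue's covering theorem. Its proof uses condition 1). We do not determine the least number of morphisms when the $V_i$ may be arbitrary manifolds and 3) is required only locally.

\section{Subanalytic sets and functions}\label{SecSub}

We refer to \cite{BM1} for semianalytic and subanalytic sets. \emph{Definable} will mean globally subanalytic; bounded subanalytic subsets of $\RR^n$ are definable. Definable and semialgebraic functions need not be continuous. We use freely the following facts (\cite{DM}, \cite{V}): cell decomposition, definable choice, the inequality $\dim(\overline S\setminus S)<\dim S$, Puiseux expansion in one variable, and the polynomial growth of continuous definable functions on closed sets. A null set is a set of measure zero.

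\begin{Theorem}[Preparation, \cite{Pa2}, \cite{LR}; Theorem 1.8.2 \cite{V}]\label{Prep}
Let $f(x,y)$ be a definable function on $\RR^m\times\RR$. There is a finite partition into cells, on each of which either $f$ depends only on $x$, or $y\ne\theta(x)$ and
\begin{gather*}
f(x,y)=a(x)\,|y-\theta(x)|^{q}\,F(\psi(x,y)),\\
\psi=\bigl(c_1(x),\ldots,c_l(x),\,u(x)|y-\theta(x)|^{1/r},\,v(x)|y-\theta(x)|^{-1/r}\bigr).
\end{gather*}
Here $q\in\QQ$, $r$ is a positive integer, $a,\theta,c_i,u,v$ are definable, and $\psi$ maps the cell into a compact set near which $F$ is analytic and nowhere zero.
\end{Theorem}

The next statement is a standard consequence.

\begin{Theorem}[Puiseux with parameters, \cite{Paw}; see Proposition 1.8.7 \cite{V}]\label{Puiseux}
Let $f:\RR\times\RR^l\to\RR^L$ be bounded and definable. There are a positive integer $r$ and a dense open definable set $O\subset\RR^l$ such that, near each point of $\{0\}\times O$, the map $f(s^r,u)$ agrees for $s>0$ with an analytic map.
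\end{Theorem}

Put $e_0(\tau)=\tau$, $e_{i+1}=\exp e_i$ and $\mathbf e_l=(e_0,\ldots,e_{l-1}):\RR\to\RR^l$.

\begin{Lemma}\label{Exp}
If $S\subset\RR^l$ is definable with empty interior, then the distance from $\mathbf e_l(\tau)$ to $S$ tends to infinity as $\tau\to+\infty$.
\end{Lemma}

\begin{proof}
If $l=1$ then $S$ is finite. Let $l>1$. Take a cell decomposition compatible with $S$, and let $S'\subset\RR^{l-1}$ be the complement of the open cells of the base. Over each open cell, $S$ is a finite union of graphs of continuous functions. On the closed set of points $x'$ at distance $\ge1$ from $S'$, these functions are bounded by a polynomial in $|x'|$. Fix $\rho>0$. By induction this closed set contains the ball of radius $\rho$ about $\mathbf e_{l-1}(\tau)$ for large $\tau$. Over that ball the last coordinate on $S$ is bounded by a fixed power of $e_{l-2}(\tau)$, which is eventually less than $e_{l-1}(\tau)-\rho$.
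\end{proof}

\section{Preliminaries on local blow ups}\label{SecPre}

An analytic map of $n$-dimensional manifolds which is an open embedding on a dense open subset is injective on its set of noncritical points. Otherwise two disjoint open sets would be mapped isomorphically onto the same open set, and the images of their dense open parts would meet.

In a sequence of local blow ups (\ref{tower}), each $X_j$ has an open subset $O_j$ which embeds openly in $X$ and whose complement has null image. This follows by induction, since over a component of $O_{j-1}\cap U_{j-1}$ the blow up is either empty or an isomorphism off a nowhere dense analytic set. So length $\le k$ implies weak length $\le k$.

\begin{Theorem}[Hironaka \cite{HRes}]\label{Princ}
Let $Y$ be a manifold and $I\subset\OO_{Y,y}$ a nonzero ideal. There are a coordinate neighborhood $U$ of $y$ and a regular blow up $\sigma:M\to U$ such that, at each point of $\sigma^{-1}(y)$, the ideal $I\OO_M$ is generated by a monomial in suitable local coordinates.
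\end{Theorem}

To get this form, principalize $I$ on the excellent regular scheme $\operatorname{Spec}\OO_{Y,y}$, where a product of blow ups is a blow up (Lemme 5.1.4 \cite{RG}), and pass to analytic spaces over a small $U$. A regular blow up is proper and surjective.

Fix a manifold $X$ of dimension $n$ and $p\in X$. A \emph{germ over $p$} is a map germ $h:(Y,y)\to(X,p)$ of $n$-dimensional manifolds whose Jacobian is not identically zero. Morphisms of such germs are taken over $X$; they are injective on local rings. A property $\PP$ of germs over $p$ is \emph{stable} if it passes from $Y$ to $Y'$ whenever there is a morphism $Y'\to Y$.

\begin{Definition}
Let $\PP$ be stable. A germ $(Y,y)$ has the property $\PP'$ if there is a nonzero ideal $I\subset\OO_{Y,y}$ such that $\PP$ holds for every $(Y',y')\to(Y,y)$ for which $I\OO_{Y',y'}$ is principal. Put $\PP^{(0)}=\PP$ and $\PP^{(k+1)}=(\PP^{(k)})'$. We say that $\PP$ holds after $k$ steps if $(X,p)$ has the property $\PP^{(k)}$.
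\end{Definition}

The property $\PP'$ is again stable, and if $\PP_1$ implies $\PP_2$ then $\PP_1'$ implies $\PP_2'$. In a local domain, a product of nonzero ideals is principal only if each factor is. So $\PP_1'$ and $\PP_2'$ together imply $(\PP_1\text{ and }\PP_2)'$. Hence \emph{finitely many stable properties, each of which holds after $k$ steps, hold simultaneously after $k$ steps}.

A \emph{chart} will be an open subset $U_\nu$ of a manifold, with coordinates $z_1,\ldots,z_n$ whose range contains $[-2,2]^n$. Write $C_\nu(\theta)=\{\max|z_i|<\theta\}$. A \emph{tree of height $0$} in $Y$ is a chart in $Y$, which is both its root and its leaf. A \emph{tree of height $k+1$} in $Y$ consists of a chart $U_\nu\subset Y$ (the root), a regular blow up $\sigma_\nu:M_\nu\to U_\nu$, and finitely many trees of height $k$ in $M_\nu$, whose roots $\mu$ (the children of $\nu$) satisfy
\begin{equation}\label{children}
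\sigma_\nu^{-1}\bigl(\overline{C_\nu(2)}\bigr)\subset\bigcup_\mu C_\mu(1).
\end{equation}
A tree is centered at the origin of its root. Each node $\nu$ of a tree in $X$ has a regular morphism $\pi_\nu:U_\nu\to X$. If the tree has height $k$ and center $p$, the morphisms of the leaves have length $\le k$ and cover $p$.

\begin{Lemma}\label{Trees}
\begin{enumerate}
\item[1)] Let $\sigma:M\to U$ be a regular blow up of a coordinate neighborhood of $y$. Suppose that at each point of $\sigma^{-1}(y)$ we are given a tree of height $l$ in $M$ centered there. Then finitely many of these form a tree of height $l+1$ centered at $y$, whose root cube $\overline{C_\nu(2)}$ is arbitrarily small.
\item[2)] Suppose that $\PP$ holds after $k$ steps, and that at each point over $p$ of a manifold over $X$ where $\PP$ holds we are given a tree of height $l$ centered there. Then there is a tree of height $k+l$ centered at $p$ whose leaves are leaves of the given trees.
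\end{enumerate}
\end{Lemma}

\begin{proof}
Finitely many of the cubes $C_\mu(1)$ of the given roots cover $\sigma^{-1}(y)$. By properness they cover the preimage of a neighborhood of $y$. Center the coordinates of $U$ at $y$ and rescale them to obtain (\ref{children}). This proves 1). Statement 2) follows from 1) and Theorem \ref{Princ} by induction on $k$.
\end{proof}

\section{Rectilinearization}\label{SecRect}

In this section we prove Theorem \ref{Main}, as part of Theorem \ref{TheoremR}.

Let $\Sa_{Y,y}$ be the ring of germs at $y$ of functions $\phi(a_1,\ldots,a_r)$, where $\phi:\RR^r\to\RR$ is semialgebraic and $a_i\in\OO_{Y,y}$. It is closed under composition with semialgebraic functions, and the zero set of each of its elements is semianalytic. Let $\Si_{Y,y}$ be the subring of elements which are integral over $\OO_{Y,y}$. It contains the idempotents of $\Sa_{Y,y}$. Both rings are preserved by pull back. Identities in these rings hold at every point near $y$, including the points of exceptional divisors.

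\begin{Lemma}\label{Compose}
Suppose that $u=(u_1,\ldots,u_r)$ has entries in $\Si_{Y,y}$ and values in a compact set $C$, and that $F$ is analytic near $C$. Then $F(u)\in\Si_{Y,y}$.
\end{Lemma}

\begin{proof}
Write $w$ for a variable point of $Y$. Choose monic polynomials $P_i\in\OO_{Y,y}[T_i]$ with $P_i(w,u_i(w))=0$. Let $Z$ be the finite set of $c\in C$ with $P_i(y,c_i)=0$ for all $i$. For $c\in Z$, successive Weierstrass divisions at $(y,c)$ give $R_c\in\OO_{Y,y}[T_1,\ldots,T_r]$ with
$$
F(T)\equiv R_c(w,T)\pmod{P_1,\ldots,P_r}
$$
for $w$ near $y$ and $T$ in a ball $B_c$ about $c$. Take these balls disjoint. All limit values of $u$ at $y$ lie in $Z$, so $u(w)\in\bigcup B_c$ for $w$ near $y$. Therefore $F(u)=\sum_c\chi_{B_c}(u)R_c(w,u)$, where $\chi$ denotes a characteristic function. The right side lies in $\Si_{Y,y}$.
\end{proof}

\begin{Lemma}\label{Bounded}
Let $u\in\Sa_{Y,y}$ be bounded. There is a nonzero ideal $I\subset\OO_{Y,y}$ such that $u$ pulls back into $\Si_{Y',y'}$ whenever $I\OO_{Y',y'}$ is nonzero and principal.
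\end{Lemma}

\begin{proof}
Write $u=\phi(a)$, and describe the graph of $\phi$ by the signs of finitely many polynomials $P_l(\xi,T)$. For every $\xi$, some $P_l(\xi,\cdot)$ is a nonzero polynomial vanishing at $\phi(\xi)$, since otherwise all the signs would be constant in $T$ near $\phi(\xi)$. Substitute $\xi=a(w)$ and discard the polynomials which become zero in $\OO_{Y,y}[T]$. Let $I$ be the product of the ideals of coefficients of the others.

Suppose that $I\OO_{Y',y'}$ is nonzero and principal. Then so is each factor, and on $Y'$ we have $P_l=g_lQ_l$ with $g_l\in\OO_{Y',y'}$ and $Q_l(y',T)\not\equiv0$. At each $w$ near $y'$ there is an $l$ with $g_l(w)\ne0$ and $P_l(w,u(w))=0$. So $Q=\prod Q_l$ satisfies $Q(w,u(w))=0$ for all such $w$. Since $u$ is bounded, $u(w)$ is close to a real root of $Q(y',T)$ when $w$ is close to $y'$. Hence $u$ is annihilated by the product of the Weierstrass polynomials of $Q$ at these roots, which is monic.
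\end{proof}

\begin{Theorem}\label{TheoremF}
Suppose that $f:\RR^m\to\RR$ is bounded and definable, $m\ge1$, and that $g:(X,p)\to\RR^m$ is analytic. Then the property $f\circ g\circ h\in\Si_{Y,y}$ holds after $m-1$ steps.
\end{Theorem}

\begin{proof}
Let $m=1$ and $t=g-g(p)$. Puiseux expansion gives convergent series $F_\pm$ with
$$
f\circ g=\chi_{\{t=0\}}f(g(p))+\chi_{\{t>0\}}F_+(|t|^{1/r})+\chi_{\{t<0\}}F_-(|t|^{1/r}).
$$
Since $|t|^{1/r}\in\Si_{X,p}$, Lemma \ref{Compose} applies.

Let $m>1$, and apply Theorem \ref{Prep} to $f(x',x_m)$. Form a tuple $b(x')$ from all the functions of $x'$ which occur there, the functions whose graphs bound the cells or are cells, and the characteristic functions of the bases of the cells. Extend them all by zero to $\RR^{m-1}$. Then
$$
f=\sum_C\phi_C(b(x'),x_m)\,F_C\bigl(\psi_C(b(x'),x_m)\bigr),
$$
where $C$ runs over the cells and $\phi_C,\psi_C$ are semialgebraic. Here we make $\phi_C(b(x'),x_m)$ zero off $C$, and we make $\psi_C(b(x'),x_m)$ constant off $C$, so that all of its values lie in a compact set near which $F_C$ is analytic and nowhere zero. (If $f$ depends only on $x'$ on $C$, take $F_C=1$.) Since $f$ is bounded, so is $\phi_C(b(x'),x_m)$.

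Each $b_i$ is a semialgebraic function of the bounded function $b_i/(1+|b_i|)$. By induction, the pull backs of all the $b_i$ lie in $\Sa$ after $m-2$ steps. Wherever this holds, $\phi_C$ and the entries of $\psi_C$ pull back to bounded elements of $\Sa$. By Lemma \ref{Bounded} they lie in $\Si$ after one more step, and then so does the pull back of $f$, by Lemma \ref{Compose}.
\end{proof}

\begin{Theorem}\label{TheoremS}
Let $X,A,p,d$ be as in Theorem \ref{Main}. The property that $h^{-1}(A)$ is semianalytic at $y$ holds after $d-1$ steps. In particular, $p$ is covered by finitely many regular morphisms $\pi_\alpha$ of length $\le d-1$ such that each $\pi_\alpha^{-1}(A)$ is semianalytic.
\end{Theorem}

\begin{proof}
Let $B$ be a small coordinate ball about $p$. We claim that $\chi_A$ is, on $B$, a semialgebraic function of the coordinates and of finitely many definable functions, each depending on only $d$ of the coordinates. If $d=n-1$ this is cell decomposition. If $d\le n-2$ then $B\setminus\partial A$ is connected, so one of $B\cap A$ and $B\setminus A$ lies in $\partial A$. That set is a finite union of cells of dimension $\le d$. Each such cell is the graph of a definable map on a subset of a $d$-dimensional coordinate subspace, and the claim follows.

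As above, we may take these functions bounded. By Theorem \ref{TheoremF}, $\chi_A\circ h\in\Sa_{Y,y}$ after $d-1$ steps. The last assertion follows from Lemma \ref{Trees} with $l=0$.
\end{proof}

\begin{Theorem}\label{TheoremD}
Suppose that finitely many regular morphisms $\tau_\beta:W_\beta\to X$, of any length, cover $p$. Then $p$ is covered by finitely many regular morphisms of length $\le n-1$, each of which factors through some $\tau_\beta$.
\end{Theorem}

\begin{proof}
Let $K_\beta\subset W_\beta$ be the compact sets of the covering. For each $\beta$ take a factorization (\ref{tower}), and let $K_{\beta,j}\subset U_j$ be the image of $K_\beta$. For $j<k$, cover $K_{\beta,j}$ by the interiors of finitely many compact coordinate balls $B\subset U_j$, near each of which the ideal blown up has finitely many nonzero generators $f_a$. Consider the points of $B$ which are noncritical for the map to $X$ and satisfy $|f_a|\le|f_b|\ne0$. On their image in $X$, the quotient $f_a/f_b$ defines a function, which we extend by zero. These finitely many functions are bounded and definable near $p$. By Theorem \ref{TheoremF} they all pull back into $\Si$ after $n-1$ steps. By Lemma \ref{Trees}, it suffices to show that a germ $h:(Y,y)\to X$ with this property factors through some $\tau_\beta$.

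Choose $\beta$ so that $h^{-1}(\tau_\beta(K_\beta))$ has positive measure in every neighborhood of $y$. Suppose that $h$ lifts to $g:(Y,y)\to X_j$. Almost every point of $X$ has at most one preimage in $X_j$, so $g(y)\in K_{\beta,j}$. If $j=k$ we are done. Otherwise $g(y)$ is interior to some $B$. For each pair $a,b$, one of the meromorphic germs $(f_a/f_b)\circ g$ and $(f_b/f_a)\circ g$ satisfies a monic equation over $\OO_{Y,y}$ on a set which has positive measure in every neighborhood of $y$. It then satisfies the equation identically, and it is analytic because $\OO_{Y,y}$ is normal. So the $f_a\circ g$ generate a nonzero principal ideal, and $h$ lifts to $X_{j+1}$.
\end{proof}

For example, the local blow ups of \cite{BM2} which make a subanalytic arc-analytic function analytic can be replaced by morphisms of length $\le n-1$.

\begin{Theorem}\label{TheoremR}
Let $X,A,p,d$ be as in Theorem \ref{Main}. Suppose that either $Q=\{p\}$ and $N=n$, or $Q=X$ and $N=n+1$. Then there exist $N$ regular morphisms $\pi_i:V_i\to X$ of length $\le d$ such that:
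\begin{enumerate}
\item[1)] Each $V_i$ is a disjoint union of countably many copies of $\RR^n$, and of finitely many if $Q=\{p\}$,
\item[2)] The family $\pi_1,\ldots,\pi_N$ covers every point of $Q$,
\item[3)] In each of these copies of $\RR^n$, the preimage of $A$ is a union of quadrants.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Step 1: trees.} Suppose that the preimage of $A$ in $Y$ is semianalytic at $y$, and describe it by the signs of nonzero germs $g_1,\ldots,g_r$. Apply Theorem \ref{Princ} to their product. At each point over $y$, every $g_i$ is a monomial times a unit, so on a small chart the preimage of $A$ is the trace of a union of quadrants. Lemma \ref{Trees} gives a tree of height $1$ at $y$ with such leaves. By Theorem \ref{TheoremS} and Lemma \ref{Trees}, every point of $X$ is then the center of a tree of height $d$ with such leaves and with arbitrarily small root cube.

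If $Q=\{p\}$, take one such tree, centered at $p$. If $Q=X$, take a sequence of them whose root cubes $\overline{C_\nu(2)}$ are locally finite and whose root cubes $C_\nu(1)$ cover $X$. The roots are thus ordered. Order also the children of each node.

\emph{Step 2: a morphism for each $\theta\in(1,2)$.} For a node $\mu$ put
$$
D_\mu=C_\mu(\theta)\setminus\bigcup_{\mu'<\mu}\overline{C_{\mu'}(\theta)},
$$
where $\mu'$ runs over the earlier roots or the earlier siblings. Put $W_\mu=D_\mu$ if $\mu$ is a root, and $W_\mu=D_\mu\cap\sigma_\nu^{-1}(W_\nu)$ if $\mu$ is a child of $\nu$. Let $W^j$ be the disjoint union of the $W_\mu$ at level $j$. Then $W^0$ is open in $X$, and $W^{j+1}$ is open in a regular blow up of $W^j$. So $W^d\to X$ is regular of length $\le d$.

In the coordinates of a leaf $\mu$, consider the open cubes of the grids $(\theta,\ldots,\theta)+2^{-l}\ZZ^n$, $l\ge0$. Any two are nested or disjoint. Let $V(\theta)\subset W^d$ be the union, over all leaves, of the maximal such cubes contained in $W_\mu$. It contains every point of $W_\mu$ with no coordinate in $\theta+\QQ$. Identify each cube with $\RR^n$ by a product of increasing analytic isomorphisms of intervals, fixing $0$ whenever the interval contains $0$. Then $V(\theta)$ satisfies 3).

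\emph{Step 3: the choice of $\theta_1,\ldots,\theta_N$.} Given any nodes $\nu_1,\ldots,\nu_N$, let $G$ be the set of tuples $(x,a_1,\ldots,a_N)$ such that $a_i\in\overline{C_{\nu_i}(2)}$ is a noncritical point of $\pi_{\nu_i}$ with image $x$. If $Q=\{p\}$ we also require $x\ne p$. The set $G$ is semianalytic and relatively compact, and it projects injectively to $X$, so $\dim\overline G\le n$. Let $G_Q$ be the part of $\overline G$ over $Q$. If $Q=\{p\}$ then $G_Q\subset\overline G\setminus G$. So in both cases $\dim G_Q<N$.

For each $i$ choose a coordinate of $U_{\nu_i}$ or its negative. These $N$ functions map $G_Q$ onto a null subset of $\RR^N$. There are countably many such sets in all. Choose $(\theta_1,\ldots,\theta_N)\in(1,2)^N$ outside all their translates by $\QQ^N$, and put $V_i=V(\theta_i)$.

\emph{Step 4: the covering property.} Let $\pi:\coprod V_i\to X$ be the natural map, and let $L_1\subset L_2\subset\cdots$ be compact sets whose interiors cover $\coprod V_i$. Suppose that $q\in Q$ and that no $\pi(L_k)$ is a neighborhood of $q$. Since $\pi(L_k)$ is closed, we can choose $x_k\to q$ such that $x_k\ne q$, $x_k\notin\pi(L_k)$, and $x_k$ is not a critical value of any $\pi_\nu$.

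Consider the nodes $\nu$ of the finitely many trees whose closed root cube contains $q$. The point $x_k$ has at most one preimage $x_{k,\nu}$ in $\overline{C_\nu(2)}$. After passing to a subsequence, for each $\nu$ either $x_{k,\nu}$ never exists, or it always exists and converges to a point $a_\nu$. There is an $i$ such that no coordinate of any $a_\nu$ lies in $\pm\theta_i+\QQ$. Indeed, if there were an offending node $\nu_i$ for every $i$, the point $(q,a_{\nu_1},\ldots,a_{\nu_N})\in G_Q$ would contradict Step 3. Form the sets $W_\nu$ with $\theta=\theta_i$.

Let $\nu$ be the first root with $q\in\overline{C_\nu(\theta)}$. Then $a_\nu=q$ is not on the boundary of this cube, so $a_\nu\in W_\nu$. Now suppose that $a_\nu\in W_\nu$ for some node $\nu$ which is not a leaf. The preimages of the $x_{k,\nu}$ in $M_\nu$ accumulate at a point $a$ over $a_\nu$. By (\ref{children}) there is a first child $\mu$ with $a\in\overline{C_\mu(\theta)}$. Since $a\in C_\mu(2)$, we have $a=a_\mu$, and as before $a_\mu\in W_\mu$. Continuing, we reach a leaf $\mu$ with $a_\mu\in W_\mu$, and hence $a_\mu\in V_i$. Then $x_{k,\mu}\in L_k$ for large $k$, a contradiction. This proves 2).

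If $Q=\{p\}$, we keep only the finitely many cubes which meet a set $L_k$ whose image is a neighborhood of $p$.
\end{proof}

\section{Optimality of the length}\label{SecLength}

In this section we prove Theorem \ref{SharpLength}.

\begin{Lemma}\label{Continue}
Let $P\to Z$ be a proper morphism from a real analytic space to a manifold, almost all of whose fibers have at most one point. Let $\Omega\subset Z$ be the open set of points near which it has an analytic section. If $J$ is an open interval and an analytic arc $\gamma:J\to Z$ meets $\Omega$, then $\gamma^{-1}(\Omega)$ is dense in $J$.
\end{Lemma}

\begin{proof}
Take a complexification $\tilde P\to\tilde Z$ with its conjugation (Section 1 \cite{H}). Let $\tilde P^0$ be the reduction of $\tilde P$, let $\tilde P^{i+1}$ be the reduced singular locus of $\tilde P^i$, and let $\tilde M$ be the disjoint union of the normalizations of the $\tilde P^i$. It is finite over $\tilde P$, so its real part $M$ is proper over $Z$. Let $R\subset M$ be the closed analytic set of points where $\tilde M\to\tilde Z$ is not a local isomorphism.

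We claim that $M\setminus R$ maps bijectively onto $\Omega$. The points of $\tilde M$ correspond to the irreducible components of the germs of the $\tilde P^i$, and no germ is such a component for two values of $i$. A point of $M\setminus R$ gives a germ of a real section, whose complexification has the corresponding component as its image. Two real sections at the same point agree almost everywhere and so coincide. Thus $M\setminus R$ injects into $\Omega$.

Conversely, let $g$ be a germ of a real section, let $\Sigma$ be the image of its complexification, and let $i$ be maximal with $\Sigma\subset\tilde P^i$. For real $z$ in a dense open set, $g(z)$ is a smooth point of $\tilde P^i$. There the real part of $\tilde P^i$ is a manifold submersive over $Z$, so it has dimension $\dim Z$ by the hypothesis on fibers. Hence the smooth germ $\Sigma$ is an irreducible component of a germ of $\tilde P^i$, and it defines a point of $M\setminus R$. The claim follows.

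Let $\Gamma$ be the set of $(\tau,a)\in J\times(M\setminus R)$ with $a$ over $\gamma(\tau)$. It is a semianalytic curve whose closure is proper over $J$, and it maps bijectively onto $T=\gamma^{-1}(\Omega)$. So $T$ is a locally finite union of open intervals. Let $\tau_0\in J$ be an endpoint of one of them. Near $\tau_0$, the part of $\Gamma$ over that interval is one half of an injective analytic arc, by Puiseux's theorem. The other half satisfies the same analytic equations and avoids $R$, so it lies in $\Gamma$. Since $\Gamma\to T$ is injective, it lies over the other side of $\tau_0$. Thus $\overline T$ is open and closed in $J$.
\end{proof}

Put $m=n-1$ and let $(t,x_1,\ldots,x_m)$ be the coordinates of $\RR^n$. For $1\le j\le m$ define
$$
\beta_j(t,x)=\bigl(t,\,x_1,\ldots,x_{j-1},\,tx_j,\,t(x_{j+1}+e_1(x_j)),\ldots,t(x_m+e_{m-j}(x_j))\bigr).
$$
Let $h_0$ be the identity and $h_j=\beta_1\circ\cdots\circ\beta_j$. These maps restrict to analytic automorphisms of $\{t\ne0\}$. For a positive integer $q$ put $h_{j,q}(s,x)=h_j(s^q,x)$. This map pulls back null sets to null sets, and it sends
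$$
\Sigma_j=\{0\}\times(-1,1)^j\times\{0\}^{m-j}
$$
to the origin.

\begin{Theorem}\label{Factor}
Suppose that a finite family of morphisms $\pi_\alpha:V_\alpha\to\RR^n$ of weak length $\le k$ covers $0$, where $k\le m$. Then for some $\alpha$, some $q$ and some $z\in\Sigma_k$, the germ of $h_{k,q}$ at $z$ factors through $\pi_\alpha$.
\end{Theorem}

\begin{proof}
Let $U_{\alpha,j}\subset X_{\alpha,j}$ be the spaces in (\ref{tower}), and let $K_\alpha$ be the compact sets of the covering. By induction on $j\le k$ we find $q$ and $z\in\Sigma_j$ such that each $\alpha$ satisfies one of the following:
\begin{enumerate}
\item[(i)] The germ of $h_{j,q}$ at $z$ lifts to $U_{\alpha,j}$,
\item[(ii)] The set $h_{j,q}^{-1}(\pi_\alpha(K_\alpha))$ is null near $z$.
\end{enumerate}
The case $j=k$ proves the theorem, since (ii) cannot hold for all $\alpha$.

In (i) it is enough to have a lift $g$ to $X_{\alpha,j}$. For if $g(z)\notin U_{\alpha,j}$, then near $z$ the map $g$ avoids the compact image of $K_\alpha$. Any nearby point which $h_{j,q}$ sends into $\pi_\alpha(K_\alpha)$ is then sent to a point with two preimages in $X_{\alpha,j}$, so (ii) holds. In particular the case $j=0$ is clear.

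Suppose that $q$ and $z$ have been found for some $j<k$. Choose an open cube $W$ about $z$ on which the alternatives hold. For $\alpha$ satisfying (i), form
$$
P_\alpha=W\times_{U_{\alpha,j}}X_{\alpha,j+1}\to W.
$$
This morphism satisfies the hypotheses of Lemma \ref{Continue}. Its image contains almost every point of $W\cap h_{j,q}^{-1}(\pi_\alpha(K_\alpha))$. So if the image is null then $\alpha$ satisfies (ii) on $W$. Call $\alpha$ \emph{active} if it satisfies (i) and the image is not null.

Let $\alpha$ be active. Since $P_\alpha$ is a countable union of manifolds, Sard's theorem gives a local analytic section somewhere. By Lemma \ref{Continue}, applied to line segments, the image of $P_\alpha$ is dense. By properness it is all of $W$. Let $W'\subset W$ be a smaller closed cube about $z$. Cover its preimage in $P_\alpha$ by finitely many compact semianalytic subsets of local models, and place these models disjointly in a Euclidean space. Definable choice gives a bounded definable section $\xi_\alpha$ over $W'$, which we extend by zero.

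Write the points of $\RR^n$ as $(s,y,v)\in\RR\times\RR^j\times\RR^{m-j}$. Apply Theorem \ref{Puiseux} to the maps $\xi_\alpha(s,y,s^qv)$, for all active $\alpha$ at once, obtaining $r$ and $O\subset\RR^j\times\RR^{m-j}$. Put
$$
\kappa(s,y,v)=(s^r,y,s^{qr}v),\qquad Z=\kappa^{-1}(W).
$$
Choose $y_0\in(-1,1)^j$ such that $(0,y_0,0)$ is interior to $W'$ and the fiber $O_{y_0}$ is dense in $\RR^{m-j}$. For $v\in O_{y_0}$, the map $\xi_\alpha\circ\kappa$ extends analytically from $s>0$ to a neighborhood of $(0,y_0,v)$. By analytic continuation, the extension satisfies the equations of one of the local models and lies over $\kappa$. So it is a local section of $Z\times_WP_\alpha\to Z$.

By Lemma \ref{Exp}, $\mathbf e_{m-j}(\tau)\in O_{y_0}$ for large $\tau$. Apply Lemma \ref{Continue} to the arc
$$
\gamma:\RR\to Z,\qquad\gamma(\tau)=(0,y_0,\mathbf e_{m-j}(\tau)).
$$
We obtain $\tau\in(-1,1)$ such that $h_{j,q}\circ\kappa$ lifts to $X_{\alpha,j+1}$ near $\gamma(\tau)$ for every active $\alpha$. For the other $\alpha$, the preimage of $\pi_\alpha(K_\alpha)$ under $h_{j,q}\circ\kappa$ is null in $Z$. Finally, the change of coordinates
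$$
v=\bigl(x_{j+1},\,x_{j+2}+e_1(x_{j+1}),\ldots,x_m+e_{m-j-1}(x_{j+1})\bigr)
$$
turns $h_{j,q}\circ\kappa$ into $h_{j+1,qr}$ and $\gamma(\tau)$ into a point of $\Sigma_{j+1}$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SharpLength}]
For $l=0,1,\ldots,3^n$ let
$$
B_l=\{0\le t\le1,\ |x_i|\le1\text{ for }i<d,\ x_d=lt,\ x_i=0\text{ for }i>d\},
$$
and put $A=\bigcup_lh_{d-1}(B_l)$. This is a compact subanalytic set of dimension $d$. The sets $A_l=h_{d-1}(B_l)\setminus\{0\}$ lie in $\{t>0\}$ and are disjoint.

1) An analytic arc $\gamma$ in $A$ meets at most one $A_l$. Indeed, suppose that $t\circ\gamma\not\equiv0$. For $j\le d-1$ the coordinates of $h_j^{-1}\circ\gamma$ are bounded. Solving for them one at a time from the formulas for the $\beta_j$, we see that each is meromorphic and hence analytic. So $x_d/t$ is an integer valued meromorphic function along $h_{d-1}^{-1}\circ\gamma$, and it is constant.

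Suppose that the $\pi_\alpha$ have weak length $\le d-1$. By Theorem \ref{Factor}, $h_{d-1,q}=\pi_\alpha\circ g$ near some $z=(0,y,0)\in\Sigma_{d-1}$. Let $C$ be a coordinate cube about $g(z)$ in which $\pi_\alpha^{-1}(A)$ is a union of quadrants. These are convex, so $\pi_\alpha(C)$ meets at most $3^n$ of the $A_l$. But it meets all $3^n+1$ of them, because $h_{d-1,q}(s,y,ls^q,0,\ldots,0)\in A_l$ for small $s>0$. This is a contradiction.

2) We may assume $d\ge2$. Put $j=d-2$ and suppose that the $\pi_\alpha$ have weak length $\le j$. By Theorem \ref{Factor}, for some $q$ the set $h_{j,q}^{-1}(A)$ is semianalytic at some $z\in\Sigma_j$. Being null, it lies in the zero set of a nonzero analytic germ $f(s,y,v)$ at $z$. Using $B_0$, we get
$$
f(s,y,s^q\mathbf e_{m-j}(\tau))=0
$$
for $|\tau|\le1$, small $s>0$ and $(0,y,0)$ near $z$. Write $f=\sum f_i$, where $f_i$ is a polynomial in $(s,v)$, with coefficients analytic in $y$, homogeneous of degree $i$ for the weights $(1,q,\ldots,q)$. Then $f_i(1,y,\mathbf e_{m-j}(\tau))=0$ for $|\tau|\le1$, and hence for all $\tau$. By Lemma \ref{Exp} the polynomial $f_i(1,y,\cdot)$ is zero. So $f=0$, a contradiction.
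\end{proof}

The proof of 1) only needs each $\pi_\alpha$ to factor through a map which rectilinearizes $A$. Hence the bound $n-1$ in Theorem \ref{TheoremD} is optimal as well.

\section{Optimality of the number of morphisms}\label{SecNumber}

We follow the proof of Lebesgue's covering theorem by degree modulo $2$. The charts do not define a continuous partition of unity, and analytic continuation of curves makes up for this.

\begin{proof}[Proof of Theorem \ref{SharpNumber}]
Write the points of $\RR^n$ as $w=(t,x)$ with $x\in\RR^{n-1}$. Let $M=2^n+2$, and let $A$ be the union of the hyperplanes $t=0$ and $x_i=jt$, for $1\le i\le n-1$ and integers $|j|\le M$. Suppose that $N<n$. Let $\pi_\alpha:\RR^n\to\RR^n$ be the restrictions of the given maps to the components of the $V_i$. Each given map is injective on its noncritical points, so no point is the image of noncritical points of $n$ different $\pi_\alpha$.

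Choose $R$ and $\epsilon>0$ so that the images of the Euclidean ball $\{|z|\le R\}$ under the $\pi_\alpha$ cover
$$
D=\{\epsilon<t<2\epsilon,\ \|x/t\|_\infty<M\}.
$$
Let $\Omega$ be obtained from $D$ by removing, for each $\alpha$, the images of the sphere $|z|=R+1$ and of the critical points with $|z|\le R+1$. It is open, dense in $D$ and definable. For $w\in\Omega$ let $s_\alpha(w)$ be the preimage of $w$ under $\pi_\alpha$ in $\{|z|<R+1\}$ if there is one, and a fixed vector of norm $R+1$ otherwise. Then $s_\alpha$ is analytic on $\Omega$. Let $G$ be the graph of $(s_\alpha)_\alpha$, which we identify with $\Omega$. Let $\overline G$ be its closure in $D\times\prod_\alpha\RR^n$, and put $E=\overline G\setminus G$. The projection $\overline G\to D$ is proper and surjective, and $\dim E\le n-1$. Fix $r\in(R,R+1)$ such that
\begin{equation}\label{radius}
\dim\bigl(E\cap\{|s_\alpha|=r\}\bigr)\le n-2\quad\text{for all }\alpha.
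\end{equation}

The set $\pi_\alpha^{-1}(A)$ is nowhere dense, so it misses the $2^n$ open quadrants. Each of them therefore maps into one component of $\RR^n\setminus A$. Consider one of the finitely many connected components of $\pi_\alpha^{-1}(D)\cap\{|z|<R+1\}$. The range of $x_i/t$ on it is an interval which meets at most $2^n$ of the intervals $(j,j+1)$, because the open quadrants are dense. So this range has length at most $2^n$. Define $v_\alpha$ on this component to be constant, equal to one of the values of $x/t$ there. On $\overline G\times[0,1]$ put
$$
\rho_\alpha=\max(0,r^2-|s_\alpha|^2)^3,\qquad
H=\Bigl(t,\ (1-\lambda)\frac xt+\lambda\,\frac{\sum\rho_\alpha v_\alpha(s_\alpha)}{\sum\rho_\alpha}\Bigr),
$$
where $\lambda\in[0,1]$ and terms with $\rho_\alpha=0$ are omitted. The denominator is positive. The map $H$ is continuous and definable, it is of class $C^2$ on $\Omega\times[0,1]$, and
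\begin{equation}\label{near}
\|H-(t,x/t)\|_\infty\le2^n.
\end{equation}
For a nonempty set $S$ of indices, let $H_S$ be given by the same formula with the sums restricted to $S$, on the set where $|s_\alpha|<r$ for all $\alpha\in S$. It is an analytic function of $w$, $\lambda$ and $(s_\alpha)_{\alpha\in S}$.

For almost every $c\in(\epsilon,2\epsilon)\times(-1,1)^{n-1}$ the following hold.
\begin{enumerate}
\item[a)] The point $c$ is a regular value of $H$ on $\Omega\times[0,1]$. It has exactly one preimage in $\Omega\times\{0\}$, and none in $\Omega\times\{1\}$ or $E\times\{0,1\}$.
\item[b)] For every $S$, the set $H_S^{-1}(c)\cap(E\times[0,1])$ is finite, and no $|s_\alpha|$ equals $r$ at any of its points.
\end{enumerate}
Indeed, at most $n-1$ of the $\rho_\alpha$ are nonzero at a point of $\Omega$. So $H(\Omega\times\{1\})$ lies in the product of an interval with a finite union of simplices of dimension $\le n-2$. At $\lambda=0$ the map $H$ is the diffeomorphism $(t,x/t)$. The rest follows from Sard's theorem, $\dim E\le n-1$ and (\ref{radius}).

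Fix such a $c$, and let $\Gamma=H^{-1}(c)\cap(\Omega\times[0,1])$. By a), $\Gamma$ is a definable one dimensional manifold with exactly one boundary point. So it has an odd number of noncompact ends. By (\ref{near}) and a), each end is a half branch $b$ of a curve converging to a point of $(D\setminus\Omega)\times(0,1)$. It is the half $\tau>0$ of an injective analytic arc $(w(\tau),\lambda(\tau))$. Let $b'$ be the other half. We show that $b'$ is also an end of $\Gamma$. Then $b\mapsto b'$ is an involution without fixed points, which is a contradiction.

Let $S$ be the set of $\alpha$ for which the limit of $|s_\alpha|$ along $b$ is less than $r$. At the limit point in $E\times(0,1)$ we have $H_S=H=c$. By b) the other limits exceed $r$, so $H=H_S$ along $b$. For $\alpha\in S$ write $s_\alpha(w(\tau))=\mu_\alpha(\tau^{1/k})$, with $\mu_\alpha$ analytic and $k=k(\alpha)$ minimal. Then $\pi_\alpha(\mu_\alpha(u))=w(u^k)$, and $\mu_\alpha(u)$ is noncritical for small $u\ne0$. If $k$ were even, injectivity on noncritical points would give $\mu_\alpha(u)=\mu_\alpha(-u)$, contrary to minimality. So $k$ is odd, and $\mu_\alpha(u)$, $u<0$, lifts $b'$ to noncritical points, with the same limit as on $b$.

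Choose a definable lift of $b'$ to $\overline G\times(0,1)$. For $\alpha\in S$ its component $s_\alpha$ is $\mu_\alpha(u)$, because the local inverse of $\pi_\alpha$ at $\mu_\alpha(u)$ agrees with $s_\alpha$ on $\Omega$. By analytic continuation, $H_S=c$ along this lift and at its limit, which lies in $E\times(0,1)$. By b), the germ $b'$ lies in $\Omega\times(0,1)$, and no $|s_\alpha|$ tends to $r$ along it. If some $|s_\alpha|$ has limit less than $r$ along $b'$, the lifting argument with $b$ and $b'$ exchanged shows that $\alpha\in S$. Thus $H=H_S=c$ along $b'$, and $b'$ is an end of $\Gamma$.
\end{proof}

The same proof with the coordinate $t$ omitted, applied to the affine hyperplanes $x_i=j$ and the cube $D=(-M,M)^n$ in $\RR^n$, shows that the number $n+1$ in Theorem \ref{TheoremR} is also optimal.

\end{document}
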